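# The optimal link between site and bond percolation thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest site percolation threshold $p_{cs}$ compatible with a given bond threshold $p_{cb}$ at large coordination number $q$. Every simple graph with degrees at most $q$ obeys
$$p_{cs}\le\Big(1-\sqrt{1-\theta}\Big)^2+O(q^{-1/6}\log^2q),$$
where $\theta$ is the largest root of $1-\theta=e^{-q\,p_{cb}\,\theta}$. The leading term is attained, as $q\to\infty$, by periodic lattices of every dimension $d\ge2$. For each fixed $q$, the closure of the set of threshold pairs of periodic lattices does not depend on $d$. Without a bound on $q$ these pairs are dense in the triangle $p_{cb}\le p_{cs}$, so the invariant of Galam and Mauger cannot hold for all lattices, even approximately.

## 1 Introduction

Percolation thresholds are known exactly for very few lattices. This has led to a long search for laws relating them to each other, to the dimension $d$, and to the coordination number $q$.

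Galam and Mauger fitted power laws in $d$ and $q$ to the thresholds of common lattices [1]. By eliminating $q$ they obtained [2]
$$p_{cs}^{1/a_s}\,p_{cb}^{-1/a_b}=\delta/d,\qquad 0<a_s<a_b, \tag{1}$$
with two sets of constants for two classes of lattices. Eq. (1) holds within 5% on their sample, with one exception. They expected it to hold for almost any percolation problem. Wierman later showed that formulas in $d$ and $q$ alone must have substantial errors [3], and that two graphs can have their site and bond thresholds in opposite orders [4].

The rigorous links are inequalities. If all degrees are at most $q$, then
$$\frac1{q-1}\le p_{cb}\le p_{cs}\le 1-(1-p_{cb})^{q-1}. \tag{2}$$
The middle inequality goes back to Hammersley [5], and the last is due to Grimmett and Stacey [6]. Chayes and Schonmann [7] obtained a further inequality through mixed site–bond percolation (see also [8]). As we recall it, its optimality concerns the power $\lfloor q/2\rfloor$ of $1-p_{cb}$ as $p_{cb}\to1$. Their method yields
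$$p_{cs}\le F_q^+(p_{cb}),\qquad F_q^+(p)=\sqrt{\big(1-(1-p)^{\lfloor q/2\rfloor}\big)\big(1-(1-p)^{\lceil q/2\rceil}\big)}. \tag{3}$$
We derive Eq. (3) in Sec. 2C. We have not compared its constants with those of [7], and claim no priority for it.

At large $q$ the natural variable is $c=q\,p_{cb}$. Eqs. (2) and (3) then give $p_{cs}\le1-e^{-c}$ and $p_{cs}\le1-e^{-c/2}$. Neither bound vanishes at the Bethe value $c=1$.

In the present work we find the optimal bound. Let $\theta(c)$ be the largest root of $1-\theta=e^{-c\theta}$, and put
$$\Phi(c)=\big(1-e^{-c\theta(c)/2}\big)^2=\Big(1-\sqrt{1-\theta(c)}\Big)^2. \tag{4}$$
We prove that $p_{cs}\le\Phi(c)+o(1)$ on every simple graph, and that no smaller function will do. For $c>1$ the curve $s=\Phi(c)$ can be written
$$c=\frac{-2\log(1-\sqrt s)}{2\sqrt s-s}. \tag{5}$$
It lies strictly below both earlier bounds (Table 1), and $\Phi(c)\sim(c-1)^2$ as $c\downarrow1$. We also prove that the dimension places no constraint on the closure of the set of threshold pairs.

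## 2 The Law

Graphs are simple, with degrees at most $q$, where $q\ge3$. Thresholds refer to infinite connected graphs.

### A. Lattices with prescribed thresholds

A *$(d,q)$-lattice* is a connected $q$-regular graph on which $\mathbb Z^d$ acts freely by automorphisms, with finitely many orbits. Bonds may cross when $d=2$. Let $R(d,q)$ be the closure of the set of pairs $(p_{cb},p_{cs})$ of these lattices. For $1/(q-1)\le b\le1$, put
$$F_q(b)=\lim_{b'\downarrow b}\ \sup\{p_{cs}(G):\ p_{cb}(G)\le b'\},$$
where $G$ runs over all graphs, periodic or not. This function is nondecreasing and right-continuous.

**Theorem 1.** *For all $d\ge2$ and $q\ge3$,*
$$R(d,q)=\{(b,s):\ 1/(q-1)\le b\le s\le F_q(b)\}.$$

The lattices are built from hubs and links. Call a vertex of degree less than $q$ a *port*.

**Lemma 1 (hubs).** *Let $1/(q-1)<\pi<1$ and $\varepsilon>0$. There are $\rho>0$ and graphs $Q$ with an arbitrarily large number $N$ of vertices such that the following holds. For both site and bond percolation at $\pi$, with probability at least $1-\varepsilon$, some cluster contains $\rho N$ ports.*

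*Proof.* We use the following result [9, 10]. For site or bond percolation at a fixed $\pi_0>1/(q-1)$ on a uniform random $q$-regular graph $Q_0$ with $N$ vertices, there is a cluster of size at least $\rho_0N$ with probability tending to one, where $\rho_0>0$.

Choose $\pi_1<\pi$ and $\kappa>0$ with $\pi_0=\pi_1(1-q\kappa)>1/(q-1)$. Obtain $Q$ from $Q_0$ by deleting each bond with probability $\kappa$. Percolation at $\pi_1$ on $Q$ contains percolation at $\pi_0$ on $Q_0$. For bonds this is immediate. For sites, assign each bond to one endpoint, and close that endpoint when the bond is deleted. So both models have a cluster of size at least $\rho_0N$ at $\pi_1$.

Fix $L$. For large $N$, each vertex of this cluster starts a self-avoiding path of $L$ bonds in $Q_0$. If a bond of that path is deleted, the vertex is within distance $L$ of a port in $Q$. The expected number of vertices that start such a path but have no port within distance $L$ is at most $(1-\kappa)^LN$. For $L$ large, Markov's inequality shows that there are at most $\rho_0N/2$ of them, except with probability $\varepsilon/3$.

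Since degrees are bounded, we can then select a number of order $N$ of disjoint paths, each of length at most $L$, from the cluster to ports. Now raise the parameter to $\pi$ (sprinkling, as in [11]). Each path opens independently with probability at least $(\pi-\pi_1)^{L+1}$, and the law of large numbers gives $\rho$. The two failure probabilities, averaged over $Q$, sum to less than $\varepsilon$. Hence some $Q$ works for both models. ∎

A *link* is a finite graph with two disjoint sets of ports, its entries and its exits. It is *crossed* if an open path joins an entry to an exit.

Consider two sequences of links $J_n$ and $J_n'$. A *setting* is a model, site or bond, together with a parameter $\pi\in(0,1)$.

- A setting is *passing* if $\pi>1/(q-1)$ and both crossing probabilities stay above some $\sigma>0$ for large $n$.
- It is *blocking* if one of the two crossing probabilities tends to zero.

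**Lemma 2 (assembly).** *Given finitely many passing or blocking settings and $d\ge2$, some $(d,q)$-lattice percolates in all the passing settings and in none of the blocking ones.*

*Proof.* We choose, in this order, a small $\varepsilon$, the constant $\rho$, and large integers $M,n,N,\ell$. Take $\rho$ and $Q$ from Lemma 1 at the smallest passing parameter $\pi$ (at any admissible $\pi$ if no setting is passing).

*Construction.* Put a copy of $Q$ at each $z\in\mathbb Z^d$. On the edge $(z,z+e_i)$ put $M$ copies of $J_n$ if $z_i$ is even, and $M$ copies of $J_n'$ otherwise. Join each entry to a port of the hub at $z$, and each exit to a port of the hub at $z+e_i$, by a new path of two bonds. Choose these ports uniformly and independently within one cell of $2\mathbb Z^d$, and repeat periodically. They are distinct with probability tending to one as $N\to\infty$.

*Passing settings.* The *core* of a hub is its cluster with the most ports, ties being broken by a fixed rule. Call an edge of $\mathbb Z^d$ good if the two cores are joined through one of its links. Averaged over the choice of ports, an edge fails to be good with probability at most
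$$2\varepsilon+(1-\sigma\rho^2\pi^4)^M\le3\varepsilon$$
for $M$ large. There are finitely many settings and finitely many edges per cell. So some choice of distinct ports makes all these probabilities $O(\varepsilon)$.

Sets of edges without common endpoints are independent. For small $\varepsilon$, such a process percolates [12].

*Completion.* Discard the finite components that have no port. Every remaining component has one, because the connecting paths contain vertices of degree 2. Let $S$ be the total degree deficit in a cell.

Add to each cell a path of $t$ new vertices, its spine. Connect each of the $S$ free slots to the spine, and connect the spines of neighbouring cells. This leaves $(q-2)t+2-S-2d$ free slots on the spine. For even $q$ this number is even, because $S$ is. For odd $q$ we choose the parity of $t$ to make it even. Pair these slots arbitrarily.

Realize every connection added in this step, including those along the spine, by a *necklace*. This is a series of $\ell$ copies of $K_{q+1}$ minus a bond, joined by bridges at their deficient vertices. The result is a $(d,q)$-lattice, and it still percolates in the passing settings.

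*Blocking settings.* Suppose that $J_n$ is the link that blocks; the other case is the same. Call a cell defective if one of its $J_n$-links is crossed or one of its necklaces is traversed. Cells are defective independently. The probability is as small as we wish, on taking first $n$ and then $\ell$ large.

The edges of $\mathbb Z^d$ that carry $J'_n$ form disjoint unit cubes. An infinite open path therefore requires an infinite chain of defective cells, with steps bounded in terms of $d$. Counting such chains shows that there is none, almost surely. ∎

*Proof of Theorem 1.* The right side is closed and contains the pair of every graph. Conversely, take $(b,s)$ in it and $\varepsilon>0$. Choose $G$ with $p_{cb}(G)<b+\varepsilon$ and $p_{cs}(G)>s-\varepsilon$, and fix a vertex $o$ of $G$.

Let $G_n$, $n\ge2$, be the ball of radius $n$ about $o$, with $o$ removed. Its entries are the neighbours of $o$. Its exits are the vertices with a neighbour outside the ball. In either model, its crossing probability has a positive limit above the threshold of $G$, and tends to zero below it.

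Let $P_n(t)$ consist of $\lceil t^{-n}\rceil$ disjoint paths of $n$ bonds, each running from an entry to an exit. In both models its crossing probability tends to one above $t$ and to zero below $t$.

Take $J_n=G_n\sqcup P_n(s)$ and $J_n'=P_n(b)$. Bond percolation is passing at $b+\varepsilon$ and blocking at $b-\varepsilon$. Site percolation is passing at $s+\varepsilon$ and blocking at $s-\varepsilon$. Values outside $(0,1)$ need no check. Lemma 2 gives a lattice whose thresholds are within $\varepsilon$ of $b$ and $s$. ∎

### B. Site versus bond thresholds

**Theorem 2.** *There is an absolute constant $C$ such that every graph with degrees at most $q$ satisfies*
$$p_{cs}\le\Phi(q\,p_{cb})+Cq^{-1/6}\log^2q. \tag{6}$$

We explore a site cluster one vertex at a time, as in [5, 6], and use a ghost field [13] as the target. The new ingredient is an auxiliary bond problem on the unexplored vertices, whose success probability cannot decrease on average.

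**Parameters.** An object has *rate* $t$ if it is present with probability $1-e^{-t}$. Fix $p\in(p_{cb},1)$, and put $\lambda=-\log(1-p)$ and $c=q\lambda$. Fix $\eta\in(0,1]$ and an integer $K\ge2$. Define $x>0$ and $\tau$ by
$$x=2\eta+c\tau,\qquad \tau=1-e^{-x}.$$
Put $\varphi(t)=(1-e^{-t/2})^2$ and $m=K^2+qe^{-2\eta K}+\eta q$. We shall show that site percolation occurs at
$$s=\varphi(x+\lambda m)+\frac\lambda\eta+\frac{2K^2}{\eta^2q(1-e^{-\eta})}, \tag{7}$$
whenever $s\le1$.

**The auxiliary problem.** Work in the ball $\Lambda$ of radius $R$ about a vertex $o$. A state of the exploration consists of the set $Z$ of tested vertices and the set $A\subset Z$ of those found open. Initially $A=Z=\{o\}$.

Put $U=\Lambda\setminus Z$. The *frontier* is the set of vertices of $U$ adjacent to $A$. Let $k(u)$ be the number of neighbours of $u$ in $Z$, whether open or closed. On $U$, independently:

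- bonds are open at rate $\lambda$;
- vertices are green at rate $h$, where $0<h\le\eta$;
- a frontier vertex $u$ is red at rate $r(u)=\eta+\lambda\tau k(u)$, and other vertices are never red.

Let $\Psi(A,Z)$ be the probability that some cluster in $U$ contains both a red and a green mark.

**Lemma 3.** *Let $W\subset U$. Open the bonds of $W$ at rate $\lambda$, and mark each $u\in W$ independently at a rate at most $2\eta+\lambda\tau k(u)$. Then each vertex is connected in $W$ to a mark with probability at most $\tau$.*

*Proof.* We use induction on $|W|$. Let $a$ count the neighbours of $u$ that are connected to a mark in $W\setminus\{u\}$. Then $\mathbb Ea\le\tau\deg_W(u)$. By Jensen's inequality, $u$ is connected to no mark with probability at least
$$e^{-2\eta-\lambda\tau k(u)}\,\mathbb Ee^{-\lambda a}\ge e^{-2\eta-\lambda\tau(k(u)+\deg_W(u))}\ge e^{-x}=1-\tau.\qquad∎$$

**Lemma 4.** *Let $v$ be a frontier vertex, and let $\Psi^\circ$ be $\Psi(A,Z)$ conditioned on $v$ not being green. With $s$ as in Eq. (7),*
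$$\Psi^\circ\le s\,\Psi(A\cup\{v\},Z\cup\{v\})+(1-s)\,\Psi(A,Z\cup\{v\}). \tag{8}$$

*Proof.* All clusters below are taken in $U'=U\setminus\{v\}$, with the marks of the state $(A,Z)$. Let $D$ be the event that no cluster contains both colours.

Split the set $\mathcal N$ of neighbours of $v$ in $U'$ into $\mathcal N_0$, those on the frontier, and $\mathcal N_1$, the others. Define three counts:

- $a$ is the number of vertices of $\mathcal N$ connected to red;
- $g_0$ is the number of vertices of $\mathcal N_0$ connected to green;
- $g$ is the number of vertices of $\mathcal N_1$ connected to green.

On $D$ they count disjoint sets.

*Step 1: reduction.* Put $y=1-e^{-r(v)-\lambda a}$. Averaging over the red mark of $v$ and the bonds at $v$ gives
$$1-\Psi^\circ=\mathbb E\Big[1_D\Big(1-y\big(1-e^{-\lambda(g_0+g)}\big)\Big)\Big]. \tag{9}$$

After $v$ is tested, each vertex of $\mathcal N_0$ gains red rate $\lambda\tau$, whatever the outcome. If $v$ is open, each vertex of $\mathcal N_1$ also acquires a red rate of at least $\eta$. So one minus the right side of Eq. (8) is at most
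$$\mathbb E\Big[1_De^{-\lambda\tau g_0}\Big(1-s\big(1-e^{-\eta g}\big)\Big)\Big]. \tag{10}$$

Condition on the set $\Gamma$ of vertices connected to green, and on $D$. This fixes $g_0$ and $g$. The bonds and red marks in $U'\setminus\Gamma$ keep their product law. The conditional mean $\bar y$ of $y$ is the probability that $v$ is connected to red in $U\setminus\Gamma$. Thus $\bar y\le\tau$ by Lemma 3.

For $\alpha,\beta\in[0,1]$,
$$1-\bar y(1-\alpha\beta)\ge\big(1-\bar y(1-\alpha)\big)\big(1-\bar y(1-\beta)\big),$$
since the difference is $\bar y(1-\bar y)(1-\alpha)(1-\beta)$. Convexity gives $1-\tau(1-e^{-\lambda g_0})\ge e^{-\lambda\tau g_0}$. Apply both inequalities to Eq. (9), and undo the conditioning:
$$1-\Psi^\circ\ge\mathbb E\Big[1_De^{-\lambda\tau g_0}\Big(1-y\big(1-e^{-\lambda g}\big)\Big)\Big]. \tag{11}$$

Give the vertices of $\mathcal N_0$ independent pink marks at rate $\lambda\tau$. Let $D'$ be the decreasing event that no green mark is connected to a red or pink one. Averaging $1_{D'}$ over the pink marks gives $1_De^{-\lambda\tau g_0}$. By Eqs. (10) and (11), it remains to prove
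$$\mathbb E\big[1_{D'}\,y(1-e^{-\lambda g})\big]\le s\,\mathbb E\big[1_{D'}(1-e^{-\eta g})\big]. \tag{12}$$

*Step 2: concentration.* Call a vertex *heavy* if its cluster has at least $K$ vertices, or contains a red or green mark. Let $\nu$ count the heavy vertices of $\mathcal N$.

Add independent extra marks so that the total red, green and extra rate at each $u$ is exactly $2\eta+\lambda\tau k(u)$. A heavy vertex is either connected to one of these marks, or lies in an unmarked cluster of size at least $K$. Lemma 3 therefore gives
$$\mathbb E\nu\le\tau|\mathcal N|+qe^{-2\eta K}.$$

Index the bonds and the red and green marks by $i$. Let $\pi_i$ be the probability that item $i$ is present, and $\Delta_i$ the change in $\nu$ when it is switched on. Then $0\le\Delta_i\le2K$, and $\Delta_i$ is independent of item $i$.

The heaviness of a vertex is certified by at most $K$ present items, so at most $K$ present items are pivotal for it. The Efron–Stein inequality [14] gives
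$$\operatorname{Var}\nu\le\sum_i\pi_i\,\mathbb E\Delta_i^2\le2K\,\mathbb E\sum_{i\text{ present}}\Delta_i\le2K^2q.$$
By Chebyshev's inequality, the increasing event $\mathcal X=\{\nu>\tau|\mathcal N|+m-K^2\}$ satisfies
$$\mathbb P(\mathcal X)\le\frac{2K^2}{\eta^2q}. \tag{13}$$

*Step 3: concentration given a rare connection.* Put
$$\mathcal Y=D'\cap\{g\ge1\},\qquad \mathcal B=\{a+g>\tau|\mathcal N|+m\}.$$
The event $\mathcal Y$ may be extremely unlikely, so Eq. (13) is not enough. We claim that
$$\mathbb P(\mathcal B\cap\mathcal Y)\le\mathbb P(\mathcal X)\,\mathbb P(\mathcal Y). \tag{14}$$

Reimer's inequality [15] states that, in a finite product space, the probability that $\mathcal X$ and $\mathcal Y$ are certified by disjoint sets of coordinates is at most $\mathbb P(\mathcal X)\mathbb P(\mathcal Y)$. We exhibit such sets for any configuration in $\mathcal B\cap\mathcal Y$.

Choose a shortest open path $w_0,\dots,w_l$ from $\mathcal N_1$ to a green vertex. Its bonds, the green mark at $w_l$, and all absent bonds and marks together certify $\mathcal Y$, because $D'$ is decreasing.

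Now switch off the bonds of the path and that green mark. The $a$ vertices connected to red lie in other clusters, and remain heavy. Suppose that one of the $g$ vertices, say $w$, is no longer heavy. Its new cluster contains some $w_i$ and has fewer than $K$ vertices. So $w$ is joined to $w_i$ by at most $K-2$ open bonds. Since the path was shortest, $i\le K-2$.

Such vertices $w$ therefore lie in fewer than $K$ clusters, each of size less than $K$. Hence $\nu\ge a+g-K^2$ after the switch, and the items still present certify $\mathcal X$. They are disjoint from the certificate of $\mathcal Y$, which proves Eq. (14).

*Step 4: conclusion.* Outside $\mathcal B$, using $k(v)+|\mathcal N|\le q$,
$$r(v)+\lambda a+\lambda g\le\eta+c\tau+\lambda m\le x+\lambda m.$$
Since $(1-e^{-\alpha})(1-e^{-\beta})\le\varphi(\alpha+\beta)$, it follows that $y(1-e^{-\lambda g})\le\varphi(x+\lambda m)$ there.

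Next, $1-e^{-\lambda g}\le\lambda g\le(\lambda/\eta)(e^{\eta g}-1)$. This rearranges to
$$1-e^{-\lambda g}\le(1-e^{-\eta g})\big(1-e^{-\lambda g}+\lambda/\eta\big).$$
Consequently, in every configuration,
$$y(1-e^{-\lambda g})\le(1-e^{-\eta g})\big(\varphi(x+\lambda m)+\lambda/\eta\big)+1_{\mathcal B\cap\{g\ge1\}}.$$
Multiply by $1_{D'}$ and take expectations. Eqs. (13) and (14), together with
$$(1-e^{-\eta})\,\mathbb P(\mathcal Y)\le\mathbb E\big[1_{D'}(1-e^{-\eta g})\big],$$
give Eq. (12). ∎

*Proof of Theorem 2.* Run site percolation at $s$, with $o$ open and with independent green marks. At each step choose a frontier vertex. If it is green, stop with success. Otherwise test it and continue. Stop with failure when the frontier is empty, in which case $\Psi=0$.

By Lemma 4 and backward induction, the probability of success is at least $\Psi(\{o\},\{o\})$. Let $P_\infty>0$ be the probability that $o$ lies in an infinite bond cluster at $p$. An open path from $o$ to distance $R$ has at least $R$ further vertices, and the first of them is on the frontier. Hence
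$$\Psi(\{o\},\{o\})\ge(1-e^{-\eta})\,P_\infty\,(1-e^{-hR}).$$
Success requires a green vertex adjacent to the site cluster $\mathcal C$ of $o$. This has probability at most $\mathbb E[1-e^{-hq|\mathcal C|}]$. Letting $R\to\infty$ and then $h\to0$ gives
$$\mathbb P(|\mathcal C|=\infty)\ge(1-e^{-\eta})P_\infty>0.$$
Thus $p_{cs}\le s$.

It remains to estimate Eq. (7). For $u>0$, let $\xi(u,c)$ be the positive root of $\xi=u+c(1-e^{-\xi})$. It tends to $c\theta(c)$ as $u\downarrow0$. We have
$$ce^{-\xi}\le\frac{\xi}{e^\xi-1}\le e^{-\xi/2},\qquad\text{so}\qquad 0\le\partial_c\xi\le\partial_u\xi=\frac1{1-ce^{-\xi}}\le\frac1{1-e^{-\xi/2}}.$$
Since $\varphi'(\xi)=e^{-\xi/2}(1-e^{-\xi/2})$, both partial derivatives of $\varphi(\xi(u,c))$ lie in $[0,1]$. Therefore $\Phi$ is nondecreasing and 1-Lipschitz, and
$$\varphi(x+\lambda m)\le\Phi(c)+2\eta+\lambda m.$$

We may assume that $q$ is large. If $qp_{cb}\ge\log q$, then $\theta(qp_{cb})\ge1/2$. So $1-\Phi(qp_{cb})\le2q^{-1/4}$, and Eq. (6) is trivial. Otherwise take
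$$p=p_{cb}+q^{-2},\qquad\eta=q^{-1/6},\qquad K=\lceil\eta^{-1}\log q\rceil.$$
Then $c=qp_{cb}+O(q^{-1}\log^2q)$. The terms $\lambda m$ and $\lambda/\eta$ are $O(\eta\log q)$, and the last term of Eq. (7) is $O(\eta\log^2q)$. This proves Eq. (6), which is again trivial if $s>1$. ∎

### C. Accuracy of the law

Take the complete graph $K_q$. Join a new vertex $u$ to $\lfloor q/2\rfloor$ of its vertices, and a new vertex $v$ to the others. Let $F_q^-(p)$ be the probability that $u$ and $v$ are connected in this block under bond percolation at $p$.

**Theorem 3.** *For $1/(q-1)<b<1$ we have $F_q^-(b)\le F_q(b)\le F_q^+(b)$. Moreover,*
$$\lim_{q\to\infty}\ \sup_b\big|F_q(b)-\Phi(qb)\big|=0. \tag{15}$$
*For fixed $q$ and $b\to1$,*
$$\frac\kappa2-o(1)\le\frac{1-F_q(b)}{(1-b)^{\lfloor q/2\rfloor}}\le\kappa+o(1), \tag{16}$$
*where $\kappa=2$ for even $q$ and $\kappa=1$ for odd $q$.*

*Proof. Lower bound.* Chain $n$ blocks by identifying the vertex $v$ of each with the vertex $u$ of the next. All degrees are at most $q$. Form a link from $\lceil F_q^-(b)^{-n}\rceil$ disjoint chains.

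Under bond percolation at $b$, this link is crossed with probability at least $1-1/e$. Under site percolation at $s$, each chain needs all its $n+1$ junction vertices to be open. So the crossing probability tends to zero if $s<F_q^-(b)$. Lemma 2 gives a lattice with $p_{cb}\le b$ and $p_{cs}\ge s$.

*Eq. (15).* Fix $c>1$. At $p=c/q$, the largest cluster of $K_q$ has $(\theta(c)+o(1))q$ vertices with probability tending to one [16]. Given its size it is a uniform random subset, so asymptotically half of it lies in each half of $K_q$.

Each of $u$ and $v$ is then joined to it independently, with probability tending to $1-e^{-c\theta(c)/2}$. Hence $\liminf_q F_q(c/q)\ge\Phi(c)$. The functions $F_q$ are monotone, and $\Phi$ rises continuously from $\Phi(1)=0$ to $1$. A finite grid of values of $c$ therefore makes this bound uniform. Theorem 2 gives the opposite bound.

*Upper bound.* We follow the method of [7]. In a ball about $o$, open the bonds with probability $p$ and the sites with probability $s$. Keep $o$ and the boundary sphere open. Let $f(s,p)$ be the probability that $o$ is connected to the sphere.

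Fix one of the other sites, $w$, and condition on everything except $w$ and its bonds. Suppose that the connection fails without $w$. Let $i$ and $j$ count the neighbours of $w$ connected to $o$ and to the sphere, so that $i+j\le q$. With $\psi_i=1-(1-p)^i$, the conditional probability of connection is $s\psi_i\psi_j$.

For $i,j\ge1$, the site $w$ contributes $s\psi_i\psi_j$ to $s\,\partial_sf$. Its bonds contribute $s\psi_i\psi_j(l_i+l_j)$ to $p\,\partial_pf$, where
$$l_i=\frac{p\,\psi_i'}{\psi_i}=\frac p{1-p}\,\frac i{e^{\lambda i}-1},\qquad\lambda=-\log(1-p).$$
This is decreasing and convex in $i$. Hence
$$l_i+l_j\ge l_{\lfloor q/2\rfloor}+l_{\lceil q/2\rceil}=2p\,(\log F_q^+)'.$$
Summing over $w$ counts each bond at most twice, so
$$\partial_pf\ge(\log F_q^+)'\,s\,\partial_sf.$$
Thus $f$ is nondecreasing along the curve $s=F_q^+(p_0)/F_q^+(p)$, for $p_0\le p\le1$. This gives $f(F_q^+(p_0),1)\ge f(1,p_0)$. Letting the radius grow and then $p_0\downarrow p_{cb}$ proves Eq. (3), and hence $F_q\le F_q^+$.

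*Eq. (16).* Any cut between $u$ and $v$ that splits $K_q$ has at least $q-1>\lfloor q/2\rfloor$ bonds. The smallest cuts are therefore the $\kappa$ stars of size $\lfloor q/2\rfloor$ at $u$ or $v$. So $1-F_q^-(b)\sim\kappa(1-b)^{\lfloor q/2\rfloor}$. Direct expansion gives $1-F_q^+(b)\sim\frac\kappa2(1-b)^{\lfloor q/2\rfloor}$. ∎

**Corollary.** *In each dimension $d\ge2$, the pairs $(p_{cb},p_{cs})$ of regular periodic lattices are dense in the triangle $0\le b\le s\le1$. The left side of Eq. (1) takes a dense set of values in $(0,\infty)$.*

*Proof.* For fixed $b>0$, Eq. (15) gives $F_q(b)\to1$. Theorem 1 then gives the first statement. The continuous function $s^{1/a_s}b^{-1/a_b}$ tends to infinity as $b\to0$ at fixed $s$. It tends to zero along $s=b\to0$, because $a_s<a_b$. ∎

Theorem 2 needs the graph to be simple. Replace each bond of the 3-regular tree by $q/3$ parallel bonds. Then $p_{cs}=1/2$ and $qp_{cb}\to3\log2\approx2.08$, whereas Eq. (5) would require about $2.69$.

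## 3 Conclusion

Every closed constraint on the two thresholds of $(d,q)$-lattices follows from
$$\frac1{q-1}\le p_{cb}\le p_{cs}\le F_q(p_{cb}),$$
and the dimension does not appear in it. At large $q$ the function $F_q$ is given uniformly by Eq. (4). In particular, a bond threshold asymptotic to the Bethe value forces the site threshold to zero, on any sequence of simple graphs with $q\to\infty$.

The lattices built here have large unit cells. They do not contradict the numerical agreement found in [2] for common lattices. They show that this agreement is a property of the sample.

The exact form of $F_q$ at fixed $q$ remains open. Theorem 3 determines $1-F_q(b)$ within an asymptotic factor of two as $b\to1$. We do not expect the error term in Eq. (6) to be optimal.

## References

1. S. Galam and A. Mauger, Phys. Rev. E **53**, 2177 (1996).
2. S. Galam and A. Mauger, Eur. Phys. J. B **1**, 255 (1998); arXiv:cond-mat/9812383.
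3. J. C. Wierman, Phys. Rev. E **66**, 027105 (2002).
4. J. C. Wierman, Discrete Appl. Math. **129**, 545 (2003).
5. J. M. Hammersley, J. Math. Phys. **2**, 728 (1961).
6. G. R. Grimmett and A. M. Stacey, Ann. Probab. **26**, 1788 (1998).
7. L. Chayes and R. H. Schonmann, Ann. Appl. Probab. **10**, 1182 (2000).
8. I. Hartarsky and B. N. B. de Lima, arXiv:2010.08955, Appendix A.
9. N. Fountoulakis, Internet Math. **4**, 329 (2007).
10. S. Janson, Electron. J. Probab. **14**, 86 (2009), Sec. 3; arXiv:0804.1656.
11. N. Alon, I. Benjamini and A. Stacey, Ann. Probab. **32**, 1727 (2004).
12. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
13. M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).
14. J. M. Steele, Ann. Statist. **14**, 753 (1986).
15. D. Reimer, Combin. Probab. Comput. **9**, 27 (2000).
16. P. Erdős and A. Rényi, Publ. Math. Inst. Hungar. Acad. Sci. **5**, 17 (1960).

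| $c=q\,p_{cb}$ | Eq. (2): $1-e^{-c}$ | Eq. (3): $1-e^{-c/2}$ | Optimal: $\Phi(c)$ |
|---|---|---|---|
| 1 | 0.632 | 0.393 | 0 |
| 1.315 | 0.732 | 0.482 | 1/16 |
| 1.848 | 0.843 | 0.603 | 1/4 |
| 2.957 | 0.948 | 0.772 | 9/16 |

**Table 1.** Upper bounds on $p_{cs}$ in the limit $q\to\infty$. The values $c>1$ are rounded from Eq. (5).
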